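\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\Z{\mathbb Z}
\def\cD{\mathcal D}
\def\cM{\mathcal M}
\def\cY{\mathcal Y}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{The uniform distribution of entire functions at primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a transcendental entire function which is real on the real axis.
Suppose that
$$
\log\max_{|z|=r}|f(z)|\ll\frac{(\log r)^{3/2}}{(\log\log r)^2}.
$$
Then the values of $f$ at the primes, and also its values at the positive
integers, are uniformly distributed modulo $1$. This improves Baker's
exponent $4/3$.
\end{abstract}
\maketitle

\section{Introduction}

A classical theorem of Weyl \cite{We} says that the values $P(n)$ of a real
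polynomial are uniformly distributed modulo $1$, provided that $P-P(0)$ has
an irrational coefficient. By Vinogradov's estimates \cite{Vi}, the same is
true for the values $P(p)$ at the primes.

Weyl's theorem has been extended to some functions which grow faster than
every polynomial. For example, Karatsuba \cite{Ka71} showed that
$\exp((\log n)^\gamma)$ is uniformly distributed for $1<\gamma<3/2$.
In this example the sizes of all the derivatives are known accurately.

Entire functions of slow growth form a much less regular class. Let $f$ be
an entire function which is real on the real axis and is not a polynomial,
and let $M(r)=\max_{|z|=r}|f(z)|$. In 1973, Rauzy \cite{Ra} discovered that
the upper bound
\begin{equation}\label{alpha}
\log M(r)\ll(\log r)^\alpha
\end{equation}
with $\alpha<5/4$ already forces $f(n)$ to be uniformly distributed. Neither
a regularity condition nor a Diophantine condition is required. Rhin
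\cite{Rh} obtained a result of the same type for $f(p)$. In 1984, Baker
\cite{Ba} proved that $\alpha<4/3$ is sufficient for both sequences. As far
as we know, this exponent has not been improved since.

So the question arises whether the growth condition alone is sufficient
throughout Karatsuba's range $\alpha<3/2$. We shall give an affirmative
answer, for the integers and for the primes.

\begin{theorem}\label{main}
Let $f$ be an entire function which is real on the real axis and is not a
polynomial. Suppose that
\begin{equation}\label{growth}
\log M(r)\ll\frac{(\log r)^{3/2}}{(\log\log r)^2}
\end{equation}
as $r\to\infty$. Then both $(f(n))_{n\geq1}$ and $(f(p))_{p\text{ prime}}$
are uniformly distributed modulo $1$.
\end{theorem}

Applying the theorem to $f/q$, we see that the integers $[f(p)]$ are equally
distributed among the residue classes to any modulus $q$. The proof also
gives a form of Vinogradov's theorem in which the degree may be nearly as
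large as $\sqrt{\log N}$.

\begin{theorem}\label{poly}
Let $\eta>0$ and let $N$ be sufficiently large in terms of $\eta$. Let $P$
be a real polynomial with leading coefficient $a$ and degree $k$, where
$1\leq k\leq\sqrt{\log N}/(\log\log N)^2$. Suppose that
$$
\bigg|\sum_{n\leq N}\Lambda(n)e\big(P(n)\big)\bigg|\geq\eta N.
$$
Then there are integers $b$ and $1\leq q\leq H$ with $|a-b/q|\leq HN^{-k}$,
where
$$
H=\exp\big((100k\log\log N)^3\big).
$$
\end{theorem}

Note that $H=N^{o(k)}$ in the whole range of $k$. We do not claim that the
exponent $3/2$ in (\ref{growth}) is the true threshold, and we expect that
much faster growth is admissible. However, under (\ref{alpha}) the function
$f$ behaves on $[1,N]$ like a polynomial whose degree $k$ may be as large as
$(\log N)^{\alpha-1}$. Vinogradov's method saves at most a factor
$N^{c/k^2}$, which is bounded once $k\geq\sqrt{\log N}$. So the range
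$\alpha\geq3/2$ is beyond our method and is left open.

Let us describe the proof. The constant in the classical mean value theorem
of degree $k$ is about $\exp(k^3)$, up to logarithms in the exponent. The
usual passage from the mean value to a single sum uses at most $N$
well-spaced points. It therefore gives nothing for $k>(\log N)^{1/3}$, which
corresponds to $\alpha=4/3$. Korobov and Vinogradov overcame this constant
by means of the shifts $n\mapsto n+xy$ (see \cite{Ko} and
\cite[Chapter VI]{Ka93}). In its usual symmetric form, their argument uses
the sizes of about $k$ consecutive derivatives. These are not available
here, since the Taylor series of $f$ may have long gaps. Estimates under a
condition on the leading coefficient alone are also found in \cite{Ko}, but
we need one which applies to an arbitrary Taylor coefficient.

Our argument has two main steps. First, we select starting points $n$ at
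which the averages along $n+xy$ are large for all lengths at once. Then $y$
may run over the diminishing ranges of Hardy and Littlewood, and one Taylor
coefficient produces enough well-spaced points. Next, for the primes we must
pass from rational approximations to many numbers $a(d^k-d_0^k)$ to an
approximation to $a$ itself. The denominators may be much larger than $N$,
so we can neither make them equal by the pigeonhole principle nor afford to
multiply many of them. We shall show by a resultant that four values of $d$
are enough.

The paper is arranged as follows. In Section 2, a sieve identity reduces the
problem to the study of certain exceptional polynomials. Section 3 deals
with the polynomials which are close to a rational one. In Section 4, we
prove the estimate concerning one Taylor coefficient. Section 5 contains two
elementary lemmas, and both theorems are proved in Section 6.

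As usual, $e(x)=\exp(2\pi\sqrt{-1}x)$, $[x]$ is the integer part of $x$, and
$\|x\|$ is the distance from $x$ to $\Z$. We write $\Lambda,\mu,\phi$ for
the functions of von Mangoldt, M\"obius and Euler, and $\tau,\tau_3$ for the
divisor functions. Throughout, $C_0\geq1$ and $0<\epsilon<1/10$ are fixed,
$N$ is sufficiently large in terms of them, and
$$
L=\log N,\qquad \ell=\log\log N,\qquad \delta=L^{-100}.
$$
Furthermore, $P(x)=a_1x+\cdots+a_Dx^D$ is a real polynomial, where $a_D$ may
vanish, and
\begin{equation}\label{DE}
1\leq D\leq C_0\sqrt L/\ell^2,\qquad E=L^{102D}.
\end{equation}
Thus $\log E=o(\sqrt L)$. The implied constants in Sections 2--5 are
absolute.

\section{Sieve Identity}

Given a positive integer $U$, we always write $V=N/U$, and we let
$$
S(d,d_0)=\max_I\bigg|\sum_{n\in I}e\big(P(dn)-P(d_0n)\big)\bigg|,
$$
where $I$ runs over the subintervals of $[1,V]$. We say that $P$ is
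{\it exceptional} if there exist integers $1\leq U\leq N^{1/2-\epsilon}$ and
$d_0\geq0$, and a set $\cD$ of integers, such that
\begin{equation}\label{setD}
\cD\subseteq[U,2U),\qquad|\cD|\geq\delta U,\qquad\min\cD\geq d_0+\delta U,
\end{equation}
and $S(d,d_0)\geq\delta V$ for every $d\in\cD$.

\begin{proposition}\label{sieve}
Suppose that $P$ is not exceptional. Then
$$
\sum_{n\leq N}e\big(P(n)\big)\ll\epsilon N,\qquad
\sum_{n\leq N}\Lambda(n)e\big(P(n)\big)\ll\epsilon N.
$$
\end{proposition}

We use a variant of Vaughan's identity with Selberg's weights. As in the
work of Duke, Friedlander and Iwaniec \cite{DFI}, the ranges which the
bilinear sums do not reach are discarded by an upper bound sieve.

\begin{proof}
The first estimate follows by taking $U=1$, $d_0=0$ and $\cD=\{1\}$.

Let $U\leq N^{1/2-\epsilon}$. Fewer than $\delta U$ integers $d\in[U,2U)$
satisfy $S(d,0)\geq\delta V$, so $\sum_dS(d,0)^2\leq2\delta UV^2$. Since
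$\sum_{d<2U}\tau_3(d)^2\ll UL^8$, Cauchy's inequality gives
\begin{equation}\label{typeI}
\sum_{U\leq d<2U}L\tau_3(d)S(d,0)\ll\delta^{1/2}L^5N\ll NL^{-10}.
\end{equation}
Suppose further that $U\geq N^\epsilon/2$. For each $d_0\in[U,2U)$, only
$O(\delta U)$ integers $d\in[d_0,2U)$ satisfy $S(d,d_0)\geq\delta V$. Hence
$\sum_{d,d_0}S(d,d_0)^2\ll\delta U^2V^2$, where both variables run over
$[U,2U)$. Assume that $\sum_{d<2U}|\alpha_d|^2\ll UL^{15}$ and
$\sum_{n\leq V}|\beta_n|^2\ll VL^{15}$. Applying Cauchy's inequality first
in $n$ and then in $(d,d_0)$, we get
\begin{align}\label{typeII}
\bigg|\sum_{\substack{U\leq d<2U\\ dn\leq N}}
\alpha_d\beta_ne\big(P(dn)\big)\bigg|^2
&\ll VL^{15}\sum_{d,d_0}|\alpha_d\alpha_{d_0}|S(d,d_0)\notag\\
&\ll\delta^{1/2}L^{30}N^2=N^2L^{-20}.
\end{align}

Let $R=N^{1/10}$ and
$$
w(n)=\bigg(\sum_{d\mid n,\ d\leq R}\mu(d)\frac{\log(R/d)}{\log R}\bigg)^2
=\sum_{d\mid n}\lambda_d.
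$$
Here $|\lambda_d|\leq\tau_3(d)$, and $\lambda_d=0$ for $d>N^{1/5}$. Clearly
$w(1)=1$, and $w(n)=(\Lambda(n)/\log R)^2$ for $1<n\leq R$. Since
$w\leq\tau^2$, we have $\sum_{n\leq x}w(n)^2\ll xL^{15}$ for $x\leq N$. It
is also known \cite{Gr} that
\begin{equation}\label{graham}
\sum_{n\leq x}w(n)\ll\frac{x}{\log R}\qquad(x\geq R).
\end{equation}
Since $\Lambda*w=\lambda*\log$,
$$
\sum_{n\leq N}\Lambda(n)e\big(P(n)\big)
=\sum_{dn\leq N}\lambda_d\log n\cdot e\big(P(dn)\big)
-\sum_{\substack{mn\leq N\\ n>1}}\Lambda(m)w(n)e\big(P(mn)\big).
$$
The first sum on the right is $O(NL^{-9})$, by partial summation, a dyadic
decomposition and (\ref{typeI}). We divide the second sum into five parts.

\medskip\noindent
(i) $m<N^{1/5}$. Restore the terms with $n=1$, at a cost of $O(N^{1/5})$,
and expand $w(n)$. The new variable $d'=md$ is at most $N^{2/5}$, and its
coefficient is at most $L\tau_3(d')$ in absolute value. By (\ref{typeI}),
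this part is $O(NL^{-9})$.

\medskip\noindent
(ii) $N^{1/5}\leq m\leq N^{1/2-\epsilon}$. This part is $O(NL^{-9})$, by
(\ref{typeII}) with $m$ in the role of $d$.

\medskip\noindent
(iii) $m>N^{1/2-\epsilon}$ and $N^\epsilon\leq n\leq N^{1/2-\epsilon}$. The
same bound holds, with $n$ in the role of $d$.

\medskip\noindent
(iv) $m,n>N^{1/2-\epsilon}$. By (\ref{graham}), this part is
$$
\ll\frac NL\sum_{N^{1/2-\epsilon}<m<N^{1/2+\epsilon}}\frac{\Lambda(m)}m
\ll\epsilon N.
$$

\noindent
(v) $m>N^{1/2-\epsilon}$ and $1<n<N^\epsilon$. This part is
$$
\ll\frac N{L^2}\sum_{n<N^\epsilon}\frac{\Lambda(n)^2}n\ll\epsilon^2N.
$$
Adding the five parts, we obtain the second estimate.
\end{proof}

\section{Major Arcs}

A truncation of $f$ can really be exceptional, for instance when the
coefficients of $f$ are rational and decrease very rapidly. In that case the
cancellation comes from a complete sum.

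\begin{proposition}\label{major}
Let $k\geq2$, and let $B(x)=b_1x+\cdots+b_kx^k\in\Z[x]$ with
$(b_1,\ldots,b_k,q)=1$. Suppose that
$$
\exp(k^3\log^3k)\leq q\leq E,
$$
and that $g=P-B/q$ satisfies $|g'|\leq E^{46}/N$ on $[0,N]$. Then
$$
\sum_{n\leq N}e\big(P(n)\big)\ll\frac N{\sqrt{\log k}},\qquad
\sum_{n\leq N}\Lambda(n)e\big(P(n)\big)\ll\frac N{\sqrt{\log k}}.
$$
\end{proposition}

\begin{proof}
We may assume that $k$ is large. Note that $k\leq L$ and
$q\leq\exp(\sqrt L)$. By the prime number theorem for progressions
\cite[Chapter 20]{Da}, for $(b,q)=1$ and $x\leq N$,
$$
\sum_{\substack{n\leq x\\ n\equiv b\ ({\rm mod}\ q)}}\Lambda(n)
=\frac1{\phi(q)}\bigg(x-\chi_1(b)\frac{x^{\beta_1}}{\beta_1}\bigg)
+O\big(N\exp(-c\sqrt L)\big).
$$
Here $c>0$ is absolute, and the term with $\chi_1$ is present only if a real
character $\chi_1$ modulo $q$ has an exceptional zero $\beta_1\in(1/2,1)$.
The $n$ with $(n,q)>1$ contribute $O(L^2)$ to the sum weighted by $\Lambda$.
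Split our two sums into residue classes and remove $e(g(n))$ by partial
summation. Since $E^{47}=\exp(o(\sqrt L))$, the total error is $O(N/L)$. Let
$$
G(\chi)=\sum_{b=1}^q\chi(b)e\big(B(b)/q\big).
$$
It remains to show that $G(\chi)\ll\phi(q)/\sqrt{\log k}$ for each real
character $\chi$ modulo $q$, including the principal one, and that
$G(1)\ll q/\sqrt{\log k}$ for the constant function $1$.

By the Chinese remainder theorem, $G(\chi)$ is the product over
$p^m\,\|\,q$ of the sums
$$
G_p=\sum_{b=1}^{p^m}\chi_p(b)e\big(u_pB(b)/p^m\big),\qquad p\nmid u_p.
$$
We estimate all the factors but one trivially. So it is enough to find one
$p$ with $G_p\ll p^m/\sqrt{\log k}$.

Suppose that $q$ has a prime factor $p>k^2\log k$. Modulo $p$, the
polynomial $B$ is non-constant and has degree less than $p$. If $m=1$, then
$|G_p|\leq k\sqrt p$ by Weil's bound \cite{Weil}. If $m\geq2$, write
$b=y+p^{m-1}z$. Since $\chi_p$ has period $p$, the sum over $z$ vanishes
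unless $p\mid B'(y)$, so $|G_p|\leq kp^{m-1}$. Both bounds are acceptable.

Otherwise $q$ has at most $k^2\log k$ distinct prime factors, and one of
them satisfies $p^m\geq\exp(k\log^2k)$. As $p\leq k^3$, we have $m\geq4$.
The function $\chi_p$ has period $p^3$, so it is a combination of the $p^3$
functions $e(hb/p^3)$ with coefficients of modulus at most $1$. Adding
$hp^{m-3}x$ to $u_pB(x)$ does not change it modulo $p$. Hua's inequality
\cite{Hu} states that a complete exponential sum modulo $p^m$ is at most
$k^3p^{m(1-1/k)}$, if the polynomial has degree at most $k$ and its
non-constant coefficients are not all divisible by $p$. Hence
$$
|G_p|\leq p^3k^3p^{m(1-1/k)}\leq k^{12}\exp(-\log^2k)\cdot p^m,
$$
which is also acceptable.
\end{proof}

\section{The Vinogradov-type estimation}

Let $J_{s,K}(X)$ be the number of solutions of
$$
x_1^i+\cdots+x_s^i=x_{s+1}^i+\cdots+x_{2s}^i\qquad(1\leq i\leq K)
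$$
in integers $1\leq x_1,\ldots,x_{2s}\leq X$. We need only the classical form
of Vinogradov's mean value theorem \cite[Chapter VI]{Ka93}.

\begin{lemma}\label{VMVT}
Let $K\geq10$, $\nu\geq1$ and $X\geq1$ be integers, and let $s=K\nu$. Then
$$
J_{s,K}(X)\leq(K\nu)^{6K\nu}(2K)^{4K(K+1)\nu}
X^{2s-\frac12K(K+1)+K^2(1-1/K)^\nu}.
$$
\end{lemma}

\begin{proposition}\label{weyl}
Let $F$ be a real polynomial and let $\theta_i(n)=F^{(i)}(n)/i!$. Let
$K,X,Y$ be positive integers with $10\leq K\leq L$ and $XY\leq\delta V/8$,
and put $Q=\exp(K^3\ell^3)$. Suppose that $I\subseteq[1,V]$ is an interval
with
$$
\bigg|\sum_{n\in I}e\big(F(n)\big)\bigg|\geq\delta V,
$$
and that
\begin{equation}\label{taylor}
\bigg|F(n+u)-\sum_{i=0}^K\theta_i(n)u^i\bigg|\leq\frac\delta{100}
\qquad(n\in I,\ 0\leq u\leq XY).
\end{equation}
Then at least $\delta V/8$ integers $n\in I$ have the following property:
for each $1\leq j\leq K$ with $Y^j\geq Q$, there is an integer
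$1\leq q\leq Q$ such that
$$
\|q\theta_j(n)\|\leq X^{-j}.
$$
\end{proposition}

\begin{proof}
First, we select the integers $n$ by the covering argument of the maximal
ergodic theorem, often called Pliss's lemma. Choose $|\omega|=1$ such that
$v(n)={\rm Re}\,\omega e(F(n))$ satisfies $\sum_{n\in I}v(n)\geq\delta V$.
For $1\leq x\leq X$, call $n\in I$ {\it $x$-good} if
$$
\sum_{0\leq y<Y'}v(n+xy)\geq\frac{\delta Y'}2
\qquad\text{for every integer }1\leq Y'\leq Y.
$$
Go through the elements of $I$ in one residue class modulo $x$ in increasing
order. At an $x$-good element, pass to the next one. At any other element,
skip a block of at most $Y$ terms on which the average of $v$ is less than
$\delta/2$. Only the last block can leave $I$. Adding over the residue
classes, we get
$$
\delta V\leq|\{n\in I:\,n\text{ is }x\text{-good}\}|+\delta V/2+2XY.
$$
So for each $x$ there are at least $\delta V/4$ such $n$. Consequently at
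least $\delta V/8$ integers $n\in I$ are $x$-good for at least $\delta X/8$
values of $x$. Fix one of them and write $\theta_i=\theta_i(n)$. Assume on
the contrary that, for some $j\leq K$ with $Y^j\geq Q$,
\begin{equation}\label{minor}
\|q\theta_j\|>X^{-j}\qquad\text{for all }1\leq q\leq Q.
\end{equation}

Next, we introduce the diminishing ranges (cf.\ \cite[Chapter 5]{Va}). Let
$$
W=\big[Q^{1/(2j(j+1))}\big],\qquad
\cM=\{1\leq m\leq j+1:\,m\equiv j+1\ ({\rm mod}\ 2)\},
$$
and let $\cY_m=\Z\cap[W^{m-1},W^m)$. Then $W\geq8/\delta$, $W^{j+1}\leq Y$
and $|\cM|\leq j$. The number $Z$ of tuples $\vec y=(y_m)_{m\in\cM}$ with
$y_m\in\cY_m$ satisfies
\begin{equation}\label{Zlower}
Z\geq2^{-j}W^{j(j+1)/4}\geq Q^{1/9}.
\end{equation}
Put $\sigma_i(\vec y)=\sum_my_m^i$. We claim that the integers
$\sigma_j(\vec y)$ are distinct. Indeed, let $m$ be the largest index at
which two tuples differ. Their terms of index $m$ differ by at least
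$$
jW^{(m-1)(j-1)}\geq jW^{(m-2)j},
$$
since $m\leq j+1$. For either tuple, the sum of the terms of smaller index
lies in $[0,jW^{(m-2)j})$. This proves the claim. Moreover
$0<\sigma_j(\vec y)<jQ^{1/2}\leq Q$. So by (\ref{minor}), the $Z$ points
$\theta_j\sigma_j(\vec y)$ are $X^{-j}$-spaced modulo $1$.

Suppose that $n$ is $x$-good, and take $Y'=W^m$. Removing the terms with
$y<W^{m-1}$ and using (\ref{taylor}) each costs at most $\delta W^m/8$. Hence
$$
\bigg|\sum_{y\in\cY_m}e\bigg(\sum_{i=1}^K\theta_ix^iy^i\bigg)\bigg|
\geq\frac\delta4|\cY_m|\qquad\text{for every }m\in\cM.
$$
Multiply these inequalities and sum over those $x$. We find $|c_x|\leq1$
such that
$$
\sum_{\vec y}|A(\vec y)|\geq(\delta/8)^{K+1}XZ,\qquad\text{where }
A(\vec y)=\sum_{x=1}^Xc_xe\bigg(\sum_{i=1}^K\theta_i\sigma_i(\vec y)x^i\bigg).
$$
Let $\nu=[4K\ell]$ and $s=K\nu$. By H\"older's inequality,
\begin{equation}\label{lower}
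\sum_{\vec y}|A(\vec y)|^{2s}\geq(\delta/8)^{2s(K+1)}X^{2s}Z.
\end{equation}

On the other hand,
$$
A(\vec y)^s=\sum_{\vec h}c(\vec h)
e\bigg(\sum_{i=1}^K\theta_i\sigma_i(\vec y)h_i\bigg),
$$
where $1\leq h_i\leq sX^i$, the coefficients do not depend on $\vec y$, and
$\sum|c(\vec h)|^2\leq J_{s,K}(X)$. Apply Cauchy's inequality in the
variables $h_i$ with $i\neq j$. Then apply the large sieve inequality
\cite{MV} in $h_j$, whose constant is the length $sX^j$ plus the reciprocal
$X^j$ of the spacing. It follows that
\begin{equation}\label{upper}
\sum_{\vec y}|A(\vec y)|^{2s}\leq2s^KX^{\frac12K(K+1)}J_{s,K}(X)
\leq\exp\big(O(K^3\ell^2)\big)X^{2s}.
\end{equation}
In the last step we used Lemma \ref{VMVT}, together with $K\leq L$,
$\log X\leq L$ and $K^2(1-1/K)^\nu\ll L^{-2}$. Since
$2s(K+1)\log(8/\delta)\ll K^3\ell^2$, (\ref{lower}) and (\ref{upper}) give
$\log Z\ll K^3\ell^2$. For large $N$ this contradicts (\ref{Zlower}).
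\end{proof}

\section{Two auxiliary lemmas}

\begin{lemma}\label{interp}
Let $g(x)=\sum_{i=0}^Dg_ix^i$ and $V\geq\sqrt N$. Suppose that
$|g(n)|\leq\xi$ for at least $\delta V/8$ integers $n\in[1,V]$. Then
$|g_i|V^i\leq E\xi$ for every $i$.
\end{lemma}

\begin{proof}
Since $\delta V\geq16D$, we may choose $D+1$ of these integers with mutual
distances at least $\delta V/(16D)$. Regarded as a polynomial in $x/V$, each
Lagrange basis polynomial for these nodes has coefficients at most
$2^D(16D/\delta)^D$ in absolute value. Hence
$|g_i|V^i\leq(D+1)(32D/\delta)^D\xi\leq E\xi$.
\end{proof}

\begin{lemma}\label{four}
Let $U,d_0,\cD$ satisfy (\ref{setD}), let $j\geq1$, and let $a$ be real.
Suppose that for each $d\in\cD$ there is an integer $1\leq q_d\leq Q$ with
$$
\|q_da(d^j-d_0^j)\|\leq\xi.
$$
Put $Q'=Q^4\delta^{-6j^2}$ and assume that $4Q'(2U)^j\xi<1$. Then there are
integers $b$ and $1\leq q\leq Q'$ such that
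$$
\bigg|a-\frac bq\bigg|\leq\frac\xi{\delta U^j}.
$$
\end{lemma}

\begin{proof}
Write $\Delta(d)=d^j-d_0^j$. Then $\delta U^j\leq\Delta(d)\leq(2U)^j$ for
$d\in\cD$. If $U<100\delta^{-2}$, we simply take $q=q_d\Delta(d)$ for any
$d\in\cD$.

Suppose that $U\geq100\delta^{-2}$. At least $\delta U/4$ of the gaps
between consecutive elements of $\cD$ are at most $2/\delta$. So there is
$1\leq h\leq2/\delta$ such that $d,d+h\in\cD$ for at least $\delta^2U/8$
values of $d$. Two of these values differ by some $1\leq t\leq16\delta^{-2}$.
Thus we have found
$$
d,\ d+h,\ d+t,\ d+t+h\in\cD.
$$
Let $q_0\leq Q^4$ be the product of the four corresponding denominators. Put
$$
g(x)=(x+h)^j-x^j,\qquad A_1=g(d),\qquad A_2=g(d+t).
$$
Then $0<A_i\leq(2U)^j$, and each $A_i$ is a difference of two of the four
values of $\Delta$. So there are integers $b_1,b_2$ with
$|q_0aA_i-b_i|\leq2Q^3\xi$. Therefore
$$
|b_1A_2-b_2A_1|\leq4Q^3(2U)^j\xi<1,
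$$
that is, $b_1/A_1=b_2/A_2$. The reduced denominator of this fraction divides
$A_0=(A_1,A_2)$.

We claim that $A_0\leq\delta^{-6j^2}$. If $j=1$, then $A_0=h$. Let $j\geq2$.
Every zero of $g$ satisfies $|x+h|=|x|$, so its real part is $-h/2$. Hence
$g(x)$ and $g(x+t)$ have no common zero. Their resultant is thus a non-zero
integer, and it is divisible by $A_0$. For each of the two polynomials, the
sum of the absolute values of the coefficients is at most $(1+h+t)^j$. By
Hadamard's inequality,
$$
A_0\leq(1+h+t)^{2j^2}\leq\delta^{-6j^2}.
$$

Now let $q=q_0A_0\leq Q'$. We have $a=b/q+\zeta$ with $b\in\Z$ and
$|\zeta|\leq2Q^3\xi/q_0$. So
$$
|qq_d\Delta(d)\zeta|\leq2Q'(2U)^j\xi<1/2.
$$
It follows that $|qq_d\Delta(d)\zeta|=\|qq_d\Delta(d)a\|\leq q\xi$, whence
$|\zeta|\leq\xi/(\delta U^j)$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{poly}}

Suppose that $P$ is exceptional, and let $U,d_0,\cD$ be as in the
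definition. Then $V\geq\sqrt N$ and $U/V\leq N^{-2\epsilon}$. Put
$$
Q_k=\exp\big((10k\ell)^3\big),\qquad T_k=\max_{k\leq i\leq D}|a_i|N^i,
$$
with $T_k=0$ for $k>D$. By (\ref{DE}), uniformly for $1\leq k\leq D$,
\begin{equation}\label{small}
EQ_{k+1}=N^{O(k/\ell)},
\end{equation}
where the implied constant depends only on $C_0$.

For $d\in\cD$, let $F(x)=P(dx)-P(d_0x)$ and $\Delta_i=d^i-d_0^i$. The Taylor
coefficients of $F$ are
\begin{equation}\label{theta}
\theta_j(n)=\sum_{i=j}^D\binom ija_i\Delta_in^{i-j},\qquad\text{where }
\delta N^i\leq\Delta_iV^i\leq(2N)^i.
\end{equation}
Since $D4^D\leq E$, for $1\leq n\leq V$ and $m\geq j$ we have
\begin{equation}\label{tail}
\sum_{i=m}^D\binom ij|a_i|\Delta_in^{i-j}\leq ET_mV^{-j}.
\end{equation}
We shall prove three assertions, each for any $1\leq k\leq D$.

\medskip\noindent
(A) {\it Let $j_0\in\{1,k\}$ and suppose that
$$
\max\big\{T_{k+1},(EQ_k^{k/j_0})^{20}\big\}\leq T\leq V^k.
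$$
Then for each $d\in\cD$, at least $\delta V/8$ integers $n\in[1,V]$ have the
following property: for every $j_0\leq j\leq k$ there is $1\leq q\leq Q_k$
with $\|q\theta_j(n)\|\leq T^{1/4}V^{-j}$.}

\medskip
Apply Proposition \ref{weyl} with $K=10k$, $Y=\lceil Q_k^{1/j_0}\rceil$ and
$X=[V/(\Omega Y)]$, where $\Omega=T^{1/(5k)}$. Clearly $\Omega\geq8/\delta$,
so $XY\leq\delta V/8$. By (\ref{tail}), the left side of (\ref{taylor}) is
at most
$$
ET\sum_{i>K}\Omega^{-i}\leq ET\Omega^{-K}=E/T\leq\delta/100.
$$
Also $(2\Omega Y)^k\leq4^kQ_k^{k/j_0}T^{1/5}\leq T^{1/4}$. In particular
$2\Omega Y\leq V$. So $X\geq V/(2\Omega Y)\geq1$, and
$X^{-j}\leq T^{1/4}V^{-j}$ for $j\leq k$. This proves (A).

\medskip\noindent
(B) {\it Either $T_k<(EQ_k)^{20}$ or $T_k>N^{k/3}$.}

\medskip
Otherwise we may apply (A) with $j_0=k$ and $T=T_k$. By (\ref{small}) and
(\ref{tail}),
$$
Q_k|\theta_k(n)|\leq Q_kEN^{k/3}V^{-k}<1/2.
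$$
Hence $|\theta_k(n)|\leq T^{1/4}V^{-k}$ for at least $\delta V/8$ integers
$n\in[1,V]$. By Lemma \ref{interp} and (\ref{theta}), we get
$\delta T\leq ET^{1/4}$. This is impossible, since $T\geq E^{20}$ and
$E\geq1/\delta$.

\medskip\noindent
(C) {\it If $T_{k+1}\leq(EQ_{k+1})^{20}$, then there are integers $b$ and
$1\leq q\leq Q_k^5$ with}
$$
|a_k-b/q|\leq(EQ_{k+1})^{41}N^{-k}.
$$

Apply (A) with $j_0=k$ and $T=(EQ_{k+1})^{20}$, which is at most $V^k$ by
(\ref{small}). In view of (\ref{tail}),
$|\theta_k(n)-a_k\Delta_k|\leq ETV^{-k}$. So for each $d\in\cD$ there is
$q_d\leq Q_k$ with $\|q_da_k\Delta_k\|\leq T^2V^{-k}$. We have
$\delta^{-6k^2}\leq Q_k$, and
$$
4Q_k^5(2U)^kT^2V^{-k}\leq N^{O(k/\ell)-2\epsilon k}<1.
$$
Thus (C) follows from Lemma \ref{four}.

\begin{proof}[Proof of Theorem \ref{poly}]
We may assume that $P(0)=0$. Take $C_0=1$ and $D=k$, and let $\epsilon$ be
sufficiently small in terms of $\eta$. By Proposition \ref{sieve}, $P$ is
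exceptional. Since $T_{k+1}=0$, (C) applies. Finally $E\leq Q_k$ and
$Q_{k+1}\leq Q_k^8$, so $(EQ_{k+1})^{41}\leq Q_k^{369}\leq H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every non-zero integral multiple of $f$ satisfies the same hypotheses. By
Weyl's criterion and partial summation, it is enough to prove that
\begin{equation}\label{goal}
\sum_{n\leq N}e\big(f(n)\big)=o(N),\qquad
\sum_{n\leq N}\Lambda(n)e\big(f(n)\big)=o(N).
\end{equation}
We may assume that $f(z)=\sum_{j\geq1}a_jz^j$. Use Cauchy's estimate
$|a_j|\leq M(r)r^{-j}$ with $\log r=2c_0j^2\log^4j$. If $c_0>0$ is small
enough, then (\ref{growth}) gives $M(r)\leq r^{j/2}$, and so
\begin{equation}\label{coeff}
|a_j|\leq\exp(-c_0j^3\log^4j)
\end{equation}
for all large $j$. Let $D=[C_0\sqrt L/\ell^2]$, with $C_0$ sufficiently
large in terms of $c_0$. Then $|a_j|\leq N^{-3j}$ for $j>D$. So in
(\ref{goal}) we may replace $f$ by $P(x)=\sum_{j\leq D}a_jx^j$.

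Fix $\epsilon$. If $P$ is not exceptional, then both sums are
$O(\epsilon N)$ by Proposition \ref{sieve}. Suppose that $P$ is exceptional.
Let $k\leq D$ be the largest integer with $T_k>N^{k/3}$. If $a_i\neq0$, then
$|a_i|N^i>N^{i/3}$ for all large $N$. Since $f$ is not a polynomial, $k$
exists and tends to infinity with $N$.

By the maximality of $k$ and (B), we have $T_{k+1}<(EQ_{k+1})^{20}$. This is
also true if $k=D$. In view of (\ref{small}), it follows that
\begin{equation}\label{ak}
|a_k|N^k=T_k>N^{k/3}.
\end{equation}
Hence the fraction given by (C) satisfies $|a_k-b/q|<|a_k|$. So $b\neq0$ and
$2|a_k|\geq Q_k^{-5}$. Comparing this with (\ref{coeff}), we get
$\log^4k\ll\ell^3$. Thus $k=L^{o(1)}$, and consequently
\begin{equation}\label{tiny}
Q_{k+1}^{5k^2}\leq E,\qquad T_{k+1}\leq E^{40}.
\end{equation}

Now $k$ is so small that we can treat $a_1,\ldots,a_k$ together. Apply (A)
with $j_0=1$ and $T=E^{40}$. For each $d\in\cD$, choose one of the resulting
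integers $n$, and let $q_d\leq Q_k^k$ be the product of the $k$
corresponding denominators. Put
$$
\theta_j^*=\sum_{i=j}^k\binom ija_i\Delta_in^{i-j}.
$$
By (\ref{tail}) and (\ref{tiny}), $\|q_d\theta_j^*\|\leq E^{43}V^{-j}$ for
$1\leq j\leq k$. Since
$$
a_j\Delta_j=\sum_{i=j}^k\binom ij\theta_i^*(-n)^{i-j},
$$
we obtain $\|q_da_j\Delta_j\|\leq E^{44}V^{-j}$. As
$4Q_k^{5k}E^{44}(2U/V)^j<1$, Lemma \ref{four} shows that each $a_j$ with
$j\leq k$ lies within $E^{45}N^{-j}$ of a fraction whose denominator is at
most $Q_k^{5k}$.

Write these fractions as $b_1/q,\ldots,b_k/q$ with $(b_1,\ldots,b_k,q)=1$.
Then $q\leq E$ by (\ref{tiny}). By (\ref{ak}) we have $|a_k-b_k/q|<|a_k|$.
So $b_k\neq0$, and (\ref{coeff}) gives
$$
q\geq\frac1{2|a_k|}\geq\exp(k^3\log^3k).
$$
Finally, with $B(x)=\sum_{j\leq k}b_jx^j$, we have on $[0,N]$
$$
|P'(x)-B'(x)/q|\leq D^2E^{45}/N\leq E^{46}/N.
$$
By Proposition \ref{major}, both sums are $O(N/\sqrt{\log k})=o(N)$.

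So in either case the two sums in (\ref{goal}) are $O(\epsilon N)$ for all
large $N$, with an absolute implied constant. Since $\epsilon$ is arbitrary,
the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} R. C. Baker, {\it Entire functions and uniform distribution
modulo one}, Proc. London Math. Soc. (3) {\bf 49} (1984), 87--110.

\bibitem{Da} H. Davenport, {\it Multiplicative Number Theory}, 3rd ed.,
Springer, New York, 2000.

\bibitem{DFI} W. Duke, J. B. Friedlander and H. Iwaniec, {\it
Equidistribution of roots of a quadratic congruence to prime moduli}, Ann.
of Math. (2) {\bf 141} (1995), 423--441.

\bibitem{Gr} S. Graham, {\it An asymptotic estimate related to Selberg's
sieve}, J. Number Theory {\bf 10} (1978), 83--94.

\bibitem{Hu} L. K. Hua, {\it On an exponential sum}, J. Chinese Math. Soc.
{\bf 2} (1940), 301--312.

\bibitem{Ka71} A. A. Karatsuba, {\it Estimates for trigonometric sums by
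Vinogradov's method, and some applications}, Trudy Mat. Inst. Steklov.
{\bf 112} (1971), 241--255.

\bibitem{Ka93} A. A. Karatsuba, {\it Basic Analytic Number Theory},
Springer, Berlin, 1993.

\bibitem{Ko} N. M. Korobov, {\it Exponential Sums and their Applications},
Kluwer, Dordrecht, 1992.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, {\it The large sieve},
Mathematika {\bf 20} (1973), 119--134.

\bibitem{Ra} G. Rauzy, {\it Fonctions enti\`eres et r\'epartition modulo un,
II}, Bull. Soc. Math. France {\bf 101} (1973), 185--192.

\bibitem{Rh} G. Rhin, {\it R\'epartition modulo $1$ de $f(p_n)$ quand $f$
est une s\'erie enti\`ere}, in: R\'epartition Modulo 1, Lecture Notes in
Math. {\bf 475}, Springer, Berlin, 1975, 176--244.

\bibitem{Va} R. C. Vaughan, {\it The Hardy--Littlewood Method}, 2nd ed.,
Cambridge Univ. Press, Cambridge, 1997.

\bibitem{Vi} I. M. Vinogradov, {\it The Method of Trigonometrical Sums in
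the Theory of Numbers}, Interscience, London, 1954.

\bibitem{Weil} A. Weil, {\it On some exponential sums}, Proc. Nat. Acad.
Sci. U.S.A. {\bf 34} (1948), 204--207.

\bibitem{We} H. Weyl, {\it \"Uber die Gleichverteilung von Zahlen mod.
Eins}, Math. Ann. {\bf 77} (1916), 313--352.

\end{thebibliography}
\end{document}
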